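\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\n}{\mathfrak n}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[The Cartan group and its tangent cone]{A five-dimensional nilpotent group that is not locally quasiconformal to its tangent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne, Ottazzi and Warhurst proved that a sub-Riemannian nilpotent Lie group can fail to be locally quasiconformally equivalent to its tangent cone. We give a short, elementary proof. The example is the five-dimensional Cartan group with a horizontal distribution of rank three, and the obstruction is a single commutator identity. No example of smaller dimension exists.
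\end{abstract}

\maketitle
\tableofcontents

\section{Overture}

\subsection{Overview of the results}
Under magnification, a sub-Riemannian Lie group converges to a Carnot group, its tangent cone. The main theorem of Le Donne, Ottazzi and Warhurst \cite[Theorem 1.1]{LOW} says that a nilpotent group need not be locally quasiconformally equivalent to this limit. We prove their theorem in the following form.

\begin{theorem}\label{main}
There is a five-dimensional nilpotent Lie group $N$ with a left invariant sub-Riemannian metric, whose tangent cone $\G$ has the following property. No homeomorphism between a nonempty open subset of $N$ and an open subset of $\G$, in either direction, is quasiconformal. In particular, none is bi-Lipschitz.
\end{theorem}

A Carnot group is its own tangent cone, so we also recover the corollary drawn in \cite{LOW}.

\begin{corollary}
The sub-Riemannian nilpotent groups $N$ and $\G$ have isometric tangent cones at all points, yet they are not locally quasiconformally equivalent.
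\end{corollary}

The idea is as follows. The Lie algebra of $N$ is generated by two vectors $X,Y$, and we declare $X$, $Y$ \emph{and} $[X,Y]$ to be horizontal. In the tangent cone, $X$ and $Y$ then commute, and both annihilate a certain coordinate function $t$. We show that the pull-back of $t$ under a quasiconformal map is annihilated by $X$ and $Y$ in $N$ as well. There these fields generate the Lie algebra, so the pull-back is locally constant, which is impossible for an open map.

\subsection{State of the art}
By the differentiability theorems of Pansu \cite{Pansu} and of Margulis and Mostow \cite{MM}, a quasiconformal map between equiregular sub-Riemannian manifolds induces isomorphisms of tangent cones almost everywhere. These theorems do not by themselves separate a group from its tangent cone. Nor can the two be separated on measurable sets: Le Donne and Young \cite{LY} showed that they always have bi-Lipschitz equivalent subsets of positive measure.

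The only earlier proof of the nonequivalence that we know is the one in \cite{LOW}. It uses a $16$-dimensional Carnot group whose strata preserving automorphisms are all dilations, a fact checked by computer. Pansu's theorem, the smoothness of $1$-quasiconformal maps \cite{CC} and Tanaka's prolongation theory \cite{Tanaka} then determine all local quasiconformal maps of that group. The proof below uses none of these tools, and it does not address the classification of maps given in \cite{LOW}. We quote Mitchell's theorem to identify the tangent cone, and otherwise use only textbook facts. The gain comes from letting the horizontal space meet the derived algebra, which it does not do in \cite{LOW}.

Several ingredients have precedents. Our two distributions, and their nonequivalence under \emph{smooth} maps, belong to Cartan's study of Pfaffian systems in five variables \cite{Cartan}. Distinguished horizontal subspaces were used to constrain quasiconformal maps of Carnot groups by Xie \cite{Xie} and by Kleiner, M\"uller and Xie \cite{KMX}, by way of Pansu's theorem. Differentiating a weak contact equation to bound a rank is the method of \cite{BHW,MMM}, where the domain is Euclidean. Estimating derivatives by the volume of images is classical in quasiconformal theory, see \cite{Gehring,HK}, and our use of Baire's theorem is a standard device.

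\subsection{Structure of the paper}
Section~\ref{prelim} contains definitions and a reduction to maps with uniformly bounded distortion. Section~\ref{groups} describes $N$ and $\G$. In Section~\ref{counter} we state a proposition on horizontal derivatives and deduce Theorem~\ref{main}. The proposition is proved in Section~\ref{regularity}.

\section{Notation and preliminaries}\label{prelim}

\subsection{Sub-Riemannian nilpotent groups}
Let $N$ be a connected, simply connected nilpotent Lie group. We regard its Lie algebra $\n$ as the space of left invariant vector fields. A subspace $V\subset\n$ that generates $\n$, together with a scalar product on $V$, defines a left invariant distance $d$: the infimum of the lengths of absolutely continuous curves tangent to $V$. Such curves are called \emph{horizontal}. The distance induces the manifold topology. We write $B(p,r)$ and $\bar B(p,r)$ for open and closed balls, and $|A|$ for the Haar measure of $A$. This measure is bi-invariant, and it is Lebesgue measure in exponential coordinates.

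We need the following special case of the description of tangent cones.

\begin{theorem}[Mitchell \cite{Mitchell}; see also \cite{Bellaiche}]\label{mitchell}
Suppose that $V+[V,V]=\n$. Give $V\oplus(\n/V)$ the Lie bracket for which $\n/V$ is central and the bracket of $E,E'\in V$ is the class of $[E,E']$ in $\n/V$. Then the tangent cone of $(N,d)$ at every point is the corresponding simply connected group, with the distance defined by $V$ and its scalar product.
\end{theorem}

\subsection{Weak derivatives}
For $E\in\n$ and a continuous function $\varphi$ on an open subset of $N$, the derivative $E\varphi$ is understood in the sense of distributions. It is the distributional limit, as $s\to0^+$, of
\[
D^E_s\varphi(p):=\frac{\varphi(p\exp sE)-\varphi(p)}{s}.
\]
We use two standard facts about the case $E\varphi\in L^2_\loc$.
\begin{itemize}
\item[(W1)] Let $\eta_j$ be a smooth approximate identity with shrinking compact supports. The smooth functions $\varphi_j(p)=\int\eta_j(g)\varphi(g^{-1}p)\,dg$ satisfy $\varphi_j\to\varphi$ and $E\varphi_j\to E\varphi$ in $L^2_\loc$. This holds because $E$ commutes with left translations.
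\item[(W2)] For almost every $p$, the function $s\mapsto\varphi(p\exp sE)$ is absolutely continuous near $0$, its derivative is $(E\varphi)(p\exp sE)$, and $0$ is a Lebesgue point of this derivative. This is the usual absolute continuity on lines, read in coordinates that straighten $E$.
\end{itemize}

\subsection{Quasiconformal maps}
Let $h\colon\Omega\to\Omega'$ be a homeomorphism between nonempty open subsets of two such groups. With $q$ ranging over $\Omega$ and $r>0$ small, put
\[
H_h(p,r):=\frac{\sup\{d(h(p),h(q)):d(p,q)\le r\}}{\inf\{d(h(p),h(q)):d(p,q)\ge r\}}.
\]
As in \cite{LOW}, the map $h$ is \emph{quasiconformal} if $\limsup_{r\to0}H_h(p,r)$ is a bounded function of $p\in\Omega$. It is convenient to work with a variant of the weak quasisymmetry of \cite{TV}.

\begin{definition}\label{controlled}
Let $k\ge1$. We call $h$ \emph{$k$-controlled} if no points $p,q,q'\in\Omega$ satisfy both
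\[
d(p,q')>k\,d(p,q)\qquad\text{and}\qquad d(h(p),h(q))>k\,d(h(p),h(q')).
\]
\end{definition}

Exchanging $q$ and $q'$ shows that $h$ is $k$-controlled if and only if $h^{-1}$ is.

\begin{lemma}\label{baire}
If $h$ is quasiconformal, then its restriction to some nonempty open set is $k$-controlled for some $k$.
\end{lemma}

\begin{proof}
For an integer $k\ge1$, let $C_k$ be the set of $p\in\Omega$ such that, for all $q,q'\in\Omega$,
\[
d(p,q)<d(p,q')<1/k\quad\Longrightarrow\quad d(h(p),h(q))\le k\,d(h(p),h(q')).
\]
For fixed $q,q'$, the failure of this implication is an open condition on $p$. Hence $C_k$ is closed in $\Omega$. For each $p$ there is $k$ with $H_h(p,r)\le k$ for all $r<1/k$, and taking $r=d(p,q')$ shows that $p\in C_k$. By Baire's theorem, some $C_k$ contains a nonempty open set, which we may take of diameter less than $1/k$. On this set $h$ is $k$-controlled.
\end{proof}

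\section{The Cartan group and its tangent cone}\label{groups}

\subsection{Definition of the group}
\begin{example}
Let $\n$ be the free nilpotent Lie algebra of step three on two generators. It has a basis $X,Y,Z,P,Q$, with $P,Q$ central and
\[
[X,Y]=Z,\qquad [X,Z]=P,\qquad [Y,Z]=Q.
\]
From now on $N$ is the corresponding simply connected group, known as the Cartan group. Its distance is defined by $V:=\Span\{X,Y,Z\}$, with $X,Y,Z$ orthonormal. We also set $W:=\Span\{X,Y\}$.
\end{example}

For a unit vector $E\in V$ and $s>0$ we have
\begin{equation}\label{lines}
d(p,p\exp sE)\le s,\qquad\text{with equality if }E\in W.
\end{equation}
The equality holds because the projection $N\to N/[N,N]\cong W$ does not increase the length of horizontal curves. Moreover, for small $r$,
\begin{equation}\label{volN}
|\bar B(p,r)|\le Cr^7.
\end{equation}
Indeed, in exponential coordinates, a horizontal curve of length at most $r$ issuing from the origin has all its coordinates $O(r)$. The last two components of the fields $X,Y,Z$ vanish at the origin, so they are $O(r)$ along the curve. The last two coordinates of the curve are therefore $O(r^2)$.

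\subsection{The tangent cone}
By Theorem~\ref{mitchell}, the Lie algebra of the tangent cone $\G$ is obtained from that of $N$ by replacing the relation $[X,Y]=Z$ with $[X,Y]=0$. Thus $\G$ is $\R^5$ with the product
\[
(t,a,b,u,v)(t',a',b',u',v')=(t+t',\,a+a',\,b+b',\,u+u'+at',\,v+v'+bt'),
\]
and $X,Y,Z$ correspond to the orthonormal horizontal frame
\[
\partial_a,\qquad \partial_b,\qquad \partial_t+a\,\partial_u+b\,\partial_v.
\]
A curve in $\G$ is horizontal when $\dot u=a\dot t$ and $\dot v=b\dot t$. Its length is then the Euclidean length of its projection $(t,a,b)$. Integrating along horizontal curves, we see that two points $(t,a,b,u,v)$ and $(t',a',b',u',v')$ at distance $\delta$ satisfy
\begin{gather}
|(t',a',b')-(t,a,b)|\le\delta,\label{first}\\
|u'-u-a(t'-t)|\le\delta^2,\qquad |v'-v-b(t'-t)|\le\delta^2.\label{second}
\end{gather}
Multiplying $t,a,b$ by $r$ and $u,v$ by $r^2$ multiplies distances by $r$. Hence every ball of radius $r$ in $\G$ has measure $cr^7$, for a constant $c>0$.

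\section{A counterexample}\label{counter}

\subsection{Horizontal derivatives of controlled maps}
We denote the components of a map into $\G$ by the same letters as the coordinates. All the analysis we need is in the next statement, whose proof is in Section~\ref{regularity}.

\begin{proposition}\label{derivatives}
Let $f=(t,a,b,u,v)$ be a $k$-controlled homeomorphism from an open set $U\subset N$ onto an open subset of $\G$. Put $F:=(t,a,b)\colon U\to\R^3$.
\begin{itemize}
\item[{[\ref{derivatives}.1]}] For every $E\in V$ we have $EF\in L^2_\loc$, $Eu=a\,Et$ and $Ev=b\,Et$.
\item[{[\ref{derivatives}.2]}] For almost every $p\in U$, if the vectors $XF(p)$ and $YF(p)$ are linearly dependent, then $Xt(p)=Yt(p)=0$.
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem~\ref{main}}
Suppose that there is a quasiconformal homeomorphism, in one direction or the other. Restricting it as in Lemma~\ref{baire}, and inverting it if necessary, we obtain a map $f$ as in Proposition~\ref{derivatives}, with $U$ nonempty and connected.

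Since $[X,Y]=Z$, the Leibniz rule gives, for every smooth function $\varphi$, the identity of distributions
\[
X(\varphi\,Yt)-Y(\varphi\,Xt)=X\varphi\,Yt-Y\varphi\,Xt+\varphi\,Zt.
\]
The functions $Xt,Yt,Zt,Xa,Ya$ are in $L^2_\loc$. So, by (W1), the identity extends to $\varphi=a$: all the products converge in $L^1_\loc$. Applying [\ref{derivatives}.1] to $X$, $Y$ and $Z$, we find
\begin{align*}
a\,Zt=Zu&=X(Yu)-Y(Xu)\\
&=X(a\,Yt)-Y(a\,Xt)=Xa\,Yt-Ya\,Xt+a\,Zt.
\end{align*}
Therefore $Yt\,Xa=Xt\,Ya$. The same computation with $b,v$ in place of $a,u$ gives $Yt\,Xb=Xt\,Yb$. Together these say that
\[
(Yt)\,XF-(Xt)\,YF=0\qquad\text{almost everywhere.}
\]
Wherever $(Xt,Yt)\ne(0,0)$, this is a nontrivial linear relation between $XF$ and $YF$. By [\ref{derivatives}.2], it follows that $Xt=Yt=0$ almost everywhere.

Since $X$ and $Y$ generate $\n$, the distribution $Et$ vanishes for every $E\in\n$, and so $t$ is constant on $U$. The nonempty open set $f(U)$ then lies in a hyperplane of $\R^5$, a contradiction. \qed

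\begin{remark}
Five is the least possible dimension. In dimension at most four, a proper, left invariant, bracket generating distribution has growth vector $(2,3)$, $(3,4)$ or $(2,3,4)$. By the normal forms of Pfaff and Engel \cite[Chapter II]{EDS}, each of these growth vectors determines the distribution up to local diffeomorphism. A group and its tangent cone have the same growth vector, and a diffeomorphism that matches horizontal distributions is locally bi-Lipschitz. The Riemannian case is immediate.
\end{remark}

\section{Regularity of controlled maps}\label{regularity}

It remains to prove Proposition~\ref{derivatives}. For a unit vector $E\in V$ and small $s>0$, write
\[
\Delta^E_s(p):=d\bigl(f(p),f(p\exp sE)\bigr).
\]

\subsection{Proof of [\ref{derivatives}.1]}
Fix a unit vector $E\in V$, a compact set $K\subset U$, and a compact neighborhood $K'\subset U$ of $K$. Since $\Delta_s^E\to0$ uniformly on $K$, the ball $B(f(p),\Delta^E_s(p)/k)$ lies in $f(U)$ for all $p\in K$ once $s$ is small. If $f(q')$ belongs to this ball, then Definition~\ref{controlled} with $q=p\exp sE$ gives $d(p,q')\le k\,d(p,q)\le ks$. In terms of the Borel measure $\mu(A):=|f(A)|$ on $U$, we obtain
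\[
c\,\bigl(\Delta^E_s(p)/k\bigr)^7\le\mu\bigl(\bar B(p,ks)\bigr).
\]
By Fubini's theorem and \eqref{volN}, for small $s$,
\[
\int_K\mu\bigl(\bar B(p,ks)\bigr)\,dp\le\int_{K'}|\bar B(q,ks)|\,d\mu(q)\le C(ks)^7\,|f(K')|.
\]
Thus $\Delta^E_s/s$ stays bounded in $L^7(K)$ as $s\to0^+$, and hence in $L^2(K)$.

By \eqref{first} we have $|D^E_sF|\le\Delta^E_s/s$. As $K$ is arbitrary, $EF\in L^2_\loc$ and $D^E_sF\to EF$ weakly in $L^2_\loc$. By \eqref{second},
\[
|D^E_su-a\,D^E_st|\le s\,(\Delta^E_s/s)^2\longrightarrow0\qquad\text{in }L^1_\loc.
\]
Since $a$ is continuous, passing to the limit gives $Eu=a\,Et$. In the same way, $Ev=b\,Et$. \qed

\subsection{Proof of [\ref{derivatives}.2]}
Fix a unit vector $E=\alpha X+\beta Y\in W$. By (W2) and [\ref{derivatives}.1], for almost every $p$ the curve $\sigma\mapsto f(p\exp\sigma E)$ is horizontal near $0$, and
\[
\Delta^E_s(p)\le\int_0^s|EF(p\exp\sigma E)|\,d\sigma=s\,|EF(p)|+o(s).
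\]
Take $q=p\exp sX$ and $q'=p\exp(2ksE)$. By \eqref{lines}, $d(p,q')=2ks>k\,d(p,q)$. Hence \eqref{first} and Definition~\ref{controlled} give
\[
|t(q)-t(p)|\le d(f(p),f(q))\le k\,\Delta^E_{2ks}(p)\le2k^2s\,|EF(p)|+o(s).
\]
Divide by $s$ and let $s\to0^+$, using (W2) for $t$ and $X$. Doing the same with $q=p\exp sY$, we get
\[
\max\{|Xt(p)|,|Yt(p)|\}\le2k^2\,|\alpha\,XF(p)+\beta\,YF(p)|
\]
for almost every $p$. Outside a single null set, this holds for a countable dense set of unit vectors $(\alpha,\beta)$, and then by continuity for all of them. If $XF(p)$ and $YF(p)$ are linearly dependent, some choice of $(\alpha,\beta)$ makes the right hand side zero. \qed

\end{document}
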